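\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\newcommand{\aC}{\mathcal C}
\newcommand{\aD}{\mathcal D}
\newcommand{\aF}{\mathcal F}
\newcommand{\aI}{\mathcal I}
\newcommand{\aK}{\mathcal K}
\newcommand{\aL}{\mathcal L}
\newcommand{\aO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\LK}{L_{K(1)}}
\newcommand{\on}{\text{ on }}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cdh}{L_{\mathrm{cdh}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
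\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Adams operations and the fiber of the cyclotomic trace]
{Adams operations and the eigenspectra of the fiber of the cyclotomic trace for arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$. We show that $\mathbb Z_p^\times$ acts naturally by $E_\infty$ maps on the $p$-complete algebraic $K$-theory of connective $E_\infty$ rings, in essentially one way that makes the cyclotomic trace equivariant. This supplies the Adams operations conjectured by Blumberg and Mandell. For odd $p$, we describe the resulting eigenspectra of the fiber of the trace for every spectral scheme whose underlying scheme is projective over $\mathbb Z$, or proper over $\mathbb Z$ and regular away from $p$. After $K(1)$-localization, and before it in an explicit range of degrees, they are Anderson dual to eigenspectra of $K(1)$-local $K$-theory. The duality acts on the indices by $i\mapsto d-i$, where $d$ is the dimension of a regular ambient scheme. The case of the sphere spectrum is a theorem of Blumberg and Mandell.
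\end{abstract}

\maketitle

\section{Introduction}

Waldhausen's spectrum $K(\bS)$ governs stable $h$-cobordisms of disks, and most of what is known about it at a prime $p$ comes from the cyclotomic trace $\tau\colon K\to TC$. (Here and below $K$, $THH$, and $TC$ are $p$-completed.) For any connective $E_\infty$ ring $R$, the theorem of Dundas, Goodwillie, and McCarthy~\cite{DGM} says that the square
\begin{equation}\label{eq:dgm}
\begin{gathered}
\xymatrix{K(R)\ar[r]\ar[d]_\tau&K(\pi_0R)\ar[d]^\tau\\ TC(R)\ar[r]&TC(\pi_0R)}
\end{gathered}
\end{equation}
is cartesian. The fiber of $\tau$ is therefore an invariant of ordinary rings, and one expects arithmetic to describe it.

For $R=\bS$, Rognes~\cite{Rognes} determined this fiber at odd regular primes. At all odd primes, Blumberg and Mandell~\cite{BM2} related it to the $\Zp$-Anderson dual of $\LK K(\bZ)$. In~\cite{BM1} they split \eqref{eq:dgm} for $R=\bS$ into $p-1$ pieces by computing maps between summands. They observed that the pieces behave like eigenspectra for an action of $\Zp^\times$ by Adams operations, and they conjectured that such operations exist and commute with the trace~\cite[\S5]{BM1}. The main theorem of~\cite{BM3} matches the $i$th piece of the fiber with the dual of the $(p-i)$th piece of $\LK K(\bZ)$. The unsplit duality has since been extended to $p=2$ by Cho~\cite{Cho}, and to smooth proper schemes over rings of $S$-integers by Braunling~\cite{Braunling}; see also Clausen's earlier thesis~\cite{Clausen}. The arguments for the splitting, however, use the particular homotopy types of $K(\bZ)$ and $TC(\bZ)$.

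In this paper we construct the operations and use them to extend the theorem of~\cite{BM3} to arithmetic schemes of any dimension. Let $G=\Zp^\times$, regarded as a discrete group. It acts on the $p$-completed circle and hence on $TC(R)$. We call this the \emph{standard action} and recall it in Section~\ref{sec:adams}.

\begin{thm}\label{thm:adams}
Let $p$ be any prime, and regard $K$ and $TC$ as functors from connective $E_\infty$ rings to $E_\infty$ rings. The space of actions of $G$ on the natural transformation $\tau\colon K\to TC$ that extend the standard action on $TC$ is contractible. The resulting operations $\psi^a$ on $K(R)$ have the following properties.
\begin{enumerate}
\item If $R$ is discrete and $k$ is a positive integer prime to $p$, then the completion map $K_0(R)\times BGL(R)^+\to\Omega^\infty K(R)$ carries the classical $k$th Adams operation to $\psi^k$, up to weak homotopy.
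\item Every element of $\pi_n(K(R)/p^m)$ has open stabilizer. In particular, the action map $\Zp^\times\times\pi_nK(R)\to\pi_nK(R)$ is $p$-adically continuous.
\end{enumerate}
\end{thm}

Now let $p$ be odd. The idempotents
\[
\epsilon_i=\frac1{p-1}\sum_{\delta\in\mu_{p-1}}\delta^{-i}\psi^\delta,\qquad i\in\bZ/(p-1),
\]
split \eqref{eq:dgm} naturally in $R$, and the product carries $\epsilon_iK(R)\wedge\epsilon_kK(R)$ to $\epsilon_{i+k}K(R)$. The action extends to the nonconnective $K$-theory $\bK(X)$ of spectral schemes $X$ whose underlying scheme $X_0$ is separated and of finite type over $\bZ$. Write $F(X)$ for the fiber of $\tau\colon\bK(X)\to TC(X)$. Our main theorem identifies its eigenspectra.

\begin{thm}\label{thm:main}
Let $p$ be odd. Let $P$ be a proper scheme over $\bZ$ such that $P[1/p]$ is regular of pure dimension $d$, and let $X$ be a spectral scheme such that $X_0$ is a closed subscheme of $P$. For each $i\in\bZ/(p-1)$ there is a canonical map
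\[
\epsilon_iF(X)\longrightarrow\Sigma^{-1}I_{\Zp}\LK\bigl(\epsilon_{d-i}\bK(P\on X_0)\bigr)
\]
that is a $K(1)$-localization. With $e=\max(1,\dim X_0)$, it is an isomorphism on $\pi_n$ for $n\ge e$ and an injection for $n=e-1$.
\end{thm}

If $X_0$ is proper and $X_0[1/p]$ is regular of pure dimension $d$, we can take $P=X_0$, and the target is the dual of $\LK\epsilon_{d-i}\bK(X_0)$. If $X_0$ is projective, with any singularities, we can take $P$ to be a projective space. The spectra being dualized are then the summands of the $K(1)$-local $K$-theory of coherent sheaves on $X_0[1/p]$. This covers every connective $E_\infty$ ring whose $\pi_0$ is a finitely generated abelian group. Theorem~\ref{thm:relative} is a version for schemes that are not proper. For number rings we can determine the low degrees exactly.

\begin{cor}\label{cor:number}
Let $p$ be odd, and let $R$ be a connective $E_\infty$ ring such that $\pi_0R=\aO$ is the ring of integers in a number field. For $i\not\equiv0$, the map
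\[
\epsilon_iF(R)\longrightarrow\Sigma^{-1}I_{\Zp}\LK(\epsilon_{p-i}K(\aO))
\]
is a connective cover. For $i\equiv0$, it is an isomorphism on $\pi_n$ for $n\ge-1$, and the only other homotopy group of its source is $\pi_{-2}\cong\Zp^s$, where $s$ is the number of primes of $\aO$ above $p$.
\end{cor}

In Section~\ref{sec:number} we check that for $R=\bS$ these are the summands and the maps of~\cite{BM3}, and we note a small correction in degree $-1$ to the statement given there.

Stable Adams operations indexed by integers are known for schemes. Multiplicative ones were constructed by Bachmann and Hopkins~\cite{BH}, and coherent actions of submonoids of $\bZ$ by Annala, Hoyois, and Iwasa~\cite[\S9]{AHI}, using the power maps of the Picard stack. Elmanto and Morrow~\cite[App.~B]{EM} compare such operations with those on negative cyclic homology, and Bouis~\cite[\S4.1]{Bouis} uses them to define operations on $TC$ of schemes. We take the use of the Picard stack from this work. The additional point is that the spaces of $E_\infty$ maps $K\to K$ and $K\to TC$ of a given unit degree are contractible (Theorem~\ref{thm:rigid}). Equivariance of the trace then requires no formula for the trace, and \eqref{eq:dgm} carries the action over to ring spectra. Theorem~\ref{thm:rigid} is an algebraic analogue of the Goerss--Hopkins--Miller theorem at height one~\cite{GH}. Related ideas appear in the uniqueness theorem of Naumann, Spitzweck, and {\O}stv{\ae}r~\cite{NSO}.

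For the duality, we follow~\cite{BM2} in viewing the fiber as cohomology with compact supports, and~\cite{BM2,Braunling} in obtaining a fundamental class by pushforward. In place of their pairings of spectral sequences we use a dualizing sheaf, which handles arbitrary supports. We do not address Braunling's question of modeling compact supports by locally compact modules.

\subsection*{Conventions}
We work with $\infty$-categories, and group actions are homotopy coherent. Discrete rings are commutative, and spectral schemes have connective structure sheaves. An \emph{arithmetic scheme} is a separated scheme of finite type over $\bZ$. For rings, $K$ is the $p$-completion of connective $K$-theory, and $\bK$ is always the $p$-completion of nonconnective $K$-theory. The map $K\to\bK$ is a $K(1)$-equivalence, and it is an equivalence when $\pi_0R$ is regular. The trace is a map of $E_\infty$ rings~\cite{BGT}.

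We abbreviate $\Sigma^{-1}I_{\Zp}$ to $D$. Writing $(-)^*=\Hom(-,\QZ)$, we have
\[
\pi_nDE=(\pi_{-n-1}(E/p^\infty))^*.
\]
Thus $\pi_{-1}D\bS=\Zp$, and $\pi_nDE=(\pi_{-n-2}E)^*$ if $\pi_*E$ is $p$-power torsion. The functor $D$ inverts mod $p$ equivalences and takes $p$-complete values. If $E$ is $p$-complete and each $\pi_n(E/p)$ is finite, then $E\simeq DDE$.

\section{A review of the universal property of $K$-theory and the fiber of the trace}\label{sec:review}

This section records the results on $K$-theory and $TC$ that we need. Consider Zariski sheaves of spectra on smooth schemes of finite type over $\bZ$, or equivalently on the affine ones. Let $\Vect_n$ be the stack of vector bundles of rank $n$, and let $\Pic=\Vect_1$, with universal line bundle $\aL$. Then $\bS[\Pic]=\Sigma^\infty_+\Pic$ is a sheaf of $E_\infty$ rings. Put $y=[\aL]-1$, and use the same letter for its pullback along the map $\bP^n\to\Pic$ classifying $\aO(-1)$. An $\bS[\Pic]$-module $E$ \emph{satisfies the projective bundle formula} if
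\[
(1,y,\dots,y^n)\colon\bigoplus_{k=0}^nE(X)\longrightarrow E(\bP^n_X)
\]
is an equivalence for all $n$ and all smooth $X$. The localizing invariants $K$, $TC$, and $THH$ are examples.

\begin{thm}[Annala--Iwasa~\cite{AI}]\label{thm:AI}
\leavevmode
\begin{enumerate}
\item The canonical $E_\infty$ map from $\bS[\Pic]$ to uncompleted $K$-theory is the localization of $\bS[\Pic]$ at the modules that satisfy the projective bundle formula.
\item If a commutative $\bS[\Pic]$-algebra $E$ satisfies the projective bundle formula, then $\pi_*E(\Vect_n)$ is the power series ring over $\pi_*E(\bZ)$ on the Chern classes $c_1,\dots,c_n$.
\end{enumerate}
\end{thm}

It follows from (ii) that $\pi_*E(\Vect_n)\to\pi_*E(\Pic^n)$ is injective and that $E(\Pic)\simeq\lim_nE(\bP^n)$.

To pass from smooth rings to all rings we use an observation of Bhatt and Lurie.

\begin{thm}[{\cite[App.~A]{EHKSY}}]\label{thm:kan}
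Connective $K$-theory of discrete rings is the left Kan extension of its restriction to smooth $\bZ$-algebras.
\end{thm}

The colimits involved are sifted, so $K$ is also a left Kan extension as a functor to $p$-complete $E_\infty$ rings. Finally, write $F'(R)$ for the fiber of $K(R)\to TC(R)$. It differs from $F(R)$ only through negative $K$-theory.

\begin{thm}\label{thm:fiber}
\leavevmode
\begin{enumerate}
\item The map $F(X)\to F(X_0)$ is an equivalence, and $F$ satisfies cdh descent on arithmetic schemes \cite{DGM,LT}.
\item On discrete rings, $F'/p$ preserves filtered colimits, takes $A\to A/I$ to an equivalence for every henselian pair $(A,I)$, and vanishes on strictly henselian local rings of residue characteristic $p$ \cite[\S2, Thm.~4.36, \S6]{CMM}.
\item For a field $k$ of characteristic $p$, the group $\pi_{n-2}(F(k)/p)$ is a quotient of $\Omega^n_k$ \textup(Geisser--Levine and Geisser--Hesselholt; see \cite[\S4]{CMM}\textup).
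\end{enumerate}
\end{thm}

\section{Review of \'etale descent and arithmetic duality}\label{sec:etale}

In this section $p$ is odd. Write $\aK=\LK\bK$ and $\aF=\LK F$, so that $\aF$ is a $\aK$-module. By~\cite{BCM}, $\aK(X)\simeq\aK(X[1/p])$ for every arithmetic scheme $X$.

On the small \'etale site of an arithmetic scheme $P$, both $\aK$ and $\aF$ are hypersheaves \cite[Thm.~7.14]{CM}. Over $P[1/p]$ they agree, since $TC$ vanishes there. Over $P[1/p]$ we also have, by Gabber--Suslin rigidity (see~\cite{Thomason,CM}),
\begin{equation}\label{eq:sheaves}
\pi_{2t}(\aK/p^m)\cong\bZ/p^m(t),\qquad\pi_{2t+1}(\aK/p^m)=0,
\end{equation}
and the $p$-completed stalks of $\aK$ have homotopy ring $\Zp[\beta^{\pm1}]$ with $|\beta|=2$.

The mod $p$ cohomological dimensions of the objects of this site are uniformly bounded. A hypersheaf with $p$-power torsion homotopy sheaves therefore has a strongly convergent descent spectral sequence, and $\Gamma(P,-)/p$ preserves all colimits of hypersheaves.

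Suppose now that $P$ is proper over $\bZ$. For $V$ \'etale over $P$ and a hypersheaf $M$, put
\[
\Gamma_c(V,M)=\Gamma(P,V_+\wedge M).
\]
The hypersheaf $V_+\wedge M$ is the extension by zero of $M|_V$. For a torsion abelian sheaf we thus recover the usual groups $H^*_c(V,-)$; the real place plays no role because $p$ is odd.

\begin{thm}[Artin--Verdier duality]\label{thm:AV}
Let $U\subset P[1/p]$ be open and regular of pure dimension $d$. There are isomorphisms of finite groups
\[
H^s_c(V,\bF_p(t))^*\cong H^{2d+1-s}(V,\bF_p(d-t)),
\]
natural in arithmetic schemes $V$ \'etale over $U$.
\end{thm}

This is standard; compare~\cite{GS}. It combines duality for $\bZ[1/p]$ \cite[II.3]{Milne} with the isomorphism $g^!\mu_p\cong\bF_p(d)[2d-2]$ for $g\colon U\to\Spec\bZ[1/p]$, which comes from Gabber's purity theorem~\cite{Fujiwara}.

For a closed point $x\in U$, purity also says that $H^s_x(U,\bF_p(t))$ vanishes unless $s$ is $2d$ or $2d+1$. Let $\Gamma_x$ denote sections supported at $x$. If $M|_U$ has the same homotopy sheaves as $\aK/p$, we obtain an isomorphism, natural in such $M$,
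\begin{equation}\label{eq:local}
\pi_{-1}\Gamma_xM\cong H^{2d+1}_x(U,\pi_{2d}M).
\end{equation}

Next take $P=\Spec\bZ$. Blumberg and Mandell \cite[\S1]{BM2} show that the Hasse invariant gives an isomorphism $\pi_{-1}(\aF(\bZ)/p^\infty)\cong\QZ$. This isomorphism defines their map
\[
u_\bQ\colon\aF(\bZ)\longrightarrow D\bS.
\]
We also recall from \cite[II.2--3]{Milne} that for a prime $\ell\ne p$ the map
\begin{equation}\label{eq:point}
H^3_\ell(\bZ[1/p],\QZ(1))\longrightarrow H^3_c(\bZ[1/p],\QZ(1))\cong\QZ
\end{equation}
is an isomorphism.

The last input is the Quillen--Lichtenbaum theorem for fields, a consequence of the norm residue theorem of Voevodsky and Rost.

\begin{thm}[{see \cite{RO} and \cite[\S6]{CM}}]\label{thm:QL}
If $k$ is a field of characteristic different from $p$ and mod $p$ cohomological dimension at most $c$, then the fiber of $K(k)/p\to\aK(k)/p$ has no homotopy in degrees above $c-3$.
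\end{thm}

\section{Adams operations on the cyclotomic trace}\label{sec:adams}

In this section we construct the action in Theorem~\ref{thm:adams} and extend it to schemes. The prime $p$ is arbitrary until Proposition~\ref{prop:weights}.

Let $\aC$ be the $\infty$-category of $p$-complete $\bS[\Pic]$-modules that satisfy the projective bundle formula. Let $E$ be a commutative $\bS[\Pic]$-algebra in $\aC$ with $\pi_0E(\bZ)=\Zp$; the examples we need are $K$ and $TC$. Then $\pi_0E(\bP^1)=\Zp[y]/y^2$. A map $\phi\colon K\to E$ of sheaves of $E_\infty$ rings, not assumed to be $\bS[\Pic]$-linear, satisfies $\phi(y)=ay$ on $\bP^1$ for a unique $a\in\Zp$. We call $a$ the \emph{degree} of $\phi$.

\begin{thm}\label{thm:rigid}
For each $a\in G$, the space of $E_\infty$ maps $K\to E$ of degree $a$ is contractible. Such a map sends $[\aL]$ to $(1+y)^a\in\pi_0E(\Pic)=\Zp[[y]]$.
\end{thm}

The proof is given in Section~\ref{sec:rigid}.

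The standard action on $TC$ comes from the power maps of the circle; see~\cite{ABGHLM} for operations of this kind. We need it as a coherent action, so we spell it out in the language of~\cite{NS}.

Let $\bT=B\Zp$ and $H=\bT\rtimes G$. Multiplication by $p$ on $\bT$ commutes with $G$, and so gives a map $q\colon BH\to BH$ over $BG$ with fiber $BC_p$. If $H$ acts on a spectrum $M$, the fiberwise Tate construction along $q$ gives an action of $H$ on $M^{tC_p}$ and a $G$-map
\[
\can\colon M^{h\bT}\simeq(M^{hC_p})^{h\bT}\longrightarrow(M^{tC_p})^{h\bT}.
\]
Let $T(R)$ be the $p$-completion of the tensor $R\otimes\bT$ in $E_\infty$ rings, with $H$ acting on $\bT=H/G$. The space of lax symmetric monoidal transformations $M\to(M^{\wedge C_p})^{tC_p}$ is contractible \cite[III.3.1]{NS}, so the Tate diagonal is $G$-equivariant in a unique way. We obtain a $G$-equivariant $E_\infty$ map
\[
R\longrightarrow(R\otimes C_p)^{tC_p}\longrightarrow T(R)^{tC_p},
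\]
where $G$ acts trivially on $R$. The target is $p$-complete, and $R\otimes\bT$ is induced from $G$ to $H$. The map therefore extends uniquely to an $H$-equivariant $E_\infty$ map $\varphi\colon T(R)\to T(R)^{tC_p}$.

The map $S^1\to\bT$ is a mod $p$ homology isomorphism, and the fiber of $BS^1\to B\bT$ is mod $p$ acyclic. Hence $T(R)\simeq THH(R)$, and homotopy fixed points for $\bT$ and for $S^1$ agree on $p$-complete spectra. By \cite[IV.2.3]{NS}, $\varphi$ is the cyclotomic Frobenius. So $TC(R)$ is the equalizer of the $G$-equivariant $E_\infty$ maps
\[
\varphi^{h\bT},\ \can\colon T(R)^{h\bT}\longrightarrow(T(R)^{tC_p})^{h\bT}.
\]
This defines the standard action.

\begin{prop}\label{prop:degree}
For $a\in G$, the composite of $\tau$ with the action of $a$ on $TC$ has degree $a$.
\end{prop}

\begin{proof}
The equivariant map $\pi_0TC(\bP^1)\to\pi_0THH(\bP^1)$ is an isomorphism, both sides being $\Zp[y]/y^2$. The class $y$ vanishes on the two standard affine lines. By Mayer--Vietoris it is the boundary of a class in $\pi_1THH(A)=(\Omega^1_A)^\wedge_p$, where $A=\bZ[t^{\pm1}]$. The action of $G$ on this group is $A$-linear, because $G$ fixes the basepoint of $\bT$. The generator $dt$ is in the image of the equivariant map from $\pi_1(A\wedge\Sigma^\infty\bT)^\wedge_p$, on which $a$ acts by multiplication by $a$. So $a$ sends $y$ to $ay$.
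\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adams}, except for \textup{(ii)}]
Write $\Map$ for spaces of natural $E_\infty$ maps of functors on connective $E_\infty$ rings, and $\Map_\sm$ for the same spaces for their restrictions to smooth $\bZ$-algebras. The functor $\pi_0$ is left adjoint to the inclusion of discrete rings. Together with Theorem~\ref{thm:kan}, this gives $\Map(K,E\circ\pi_0)\simeq\Map_\sm(K,E)$ for $E=K$ and $E=TC$. Mapping $K$ into \eqref{eq:dgm} therefore gives a cartesian square
\[
\xymatrix{\Map(K,K)\ar[r]\ar[d]_{\tau_*}&\Map_\sm(K,K)\ar[d]^{\tau_*}\\
\Map(K,TC)\ar[r]&\Map_\sm(K,TC).}
\]
The right vertical map preserves degree. By Theorem~\ref{thm:rigid} it is an equivalence over the components of unit degree.

If $g$ is an automorphism of $TC$, then $g\tau$ has unit degree. The space of pairs consisting of $\phi\colon K\to K$ and a homotopy $\tau\phi\simeq g\tau$ is thus contractible. In other words, the monoid of endomorphisms of $\tau$ that are invertible on $TC$ maps by an equivalence to $\Aut(TC)$. This monoid is then grouplike, and we conclude that
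\[
\Aut(\tau)\xrightarrow{\ \simeq\ }\Aut(TC).
\]
The standard action $BG\to B\Aut(TC)$ consequently has a contractible space of lifts. By Proposition~\ref{prop:degree}, the operation $\psi^a$ on $K$ has degree $a$.

For (i), Theorem~\ref{thm:rigid} gives $\psi^k[\aL]=[\aL^{\otimes k}]$. Let $V_n$ be the standard representation of the group scheme $GL_n$. The class $\psi^k[V_n]\in\pi_0K(\Vect_n)$ has the same restriction to $\Pic^n$ as the virtual representation with character $t_1^k+\dots+t_n^k$. By Theorem~\ref{thm:AI}(ii) the two are equal.

Every finitely generated projective module is extended from a smooth ring, since the scheme of idempotent matrices is smooth. So the operations agree on $K_0(R)$. Pulling the equality back to the smooth simplicial scheme $BGL_n$ and evaluating on $R$ shows that they agree on $BGL_n(R)$, where the classical operation is defined by this virtual representation \cite[IV.5]{Weibel}. The target is an infinite loop space, so they agree on $BGL_n(R)^+$ for all $n\ge3$. This proves (i).
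\end{proof}

Part (ii) is proved in Section~\ref{sec:cont} and is not used elsewhere.

Now let $X$ be a spectral scheme with $X_0$ arithmetic. Zariski descent gives an action on $TC(X)$. Let $\cdh$ denote cdh sheafification on arithmetic schemes, with values in $p$-complete spectra; it depends only on the values of a presheaf on affines. Negative $K$-theory vanishes cdh locally \cite[\S6]{KST}, so $\cdh K\simeq\cdh\bK$. Theorem~\ref{thm:fiber}(i) then gives
\[
\bK(X)\simeq\cdh K(X_0)\times_{\cdh TC(X_0)}TC(X).
\]
This formula defines a natural action of $G$ on $\bK(X)$ by $E_\infty$ maps. By construction $\tau$, the map $K(R)\to\bK(\Spec R)$, and the equivalence $F(X)\to F(X_0)$ are equivariant. On $\aK$ the action is also obtained from rings by Zariski descent, and in that form it is defined for all quasi-compact separated schemes.

\begin{prop}\label{prop:weights}
Let $p$ be odd. On schemes over $\bZ[1/p]$, the operation $\psi^a$ acts on the sheaf $\pi_{2t}(\aK/p^m)=\bZ/p^m(t)$ by multiplication by $a^t$.
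\end{prop}

\begin{proof}
These sheaves are pulled back equivariantly from $\Spec\bZ[1/p]$, where they are locally constant. It therefore suffices to consider $\pi_*\aK(\bar\bQ)=\Zp[\beta^{\pm1}]$. Here $\psi^a\beta=c\beta$ for some unit $c$, and $\psi^a\beta^t=c^t\beta^t$. In the descent spectral sequence for $\bP^1_{\bar\bQ}$, the class $y$ generates $H^2(\bP^1_{\bar\bQ},\bZ/p^m(1))$. Since $\psi^ay=ay$, we get $c=a$.
\end{proof}

\section{The eigenspectra of the fiber of the cyclotomic trace}\label{sec:eigen}

In this section $p$ is odd, $f\colon P\to\Spec\bZ$ is proper, and $U\subset P[1/p]$ is an open subscheme that is regular of pure dimension $d$. For closed subschemes $Y\subset X$ of $P$, let $F(X,Y)$ be the fiber of $F(X)\to F(Y)$. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:relative}
Suppose that $Z=(X-Y)[1/p]$ is equal to $X\cap U$. Then there are canonical equivalences
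\[
\LK\epsilon_iF(X,Y)\simeq D\bigl(\epsilon_{d-i}\aK(U\on Z)\bigr),\qquad i\in\bZ/(p-1).
\]
\end{thm}

By Nagata compactification, every regular equidimensional arithmetic scheme over $\bZ[1/p]$ occurs as $U$, and every closed subscheme of it occurs as $Z$. We begin by interpreting the left side in terms of compact supports. Let $N$ be the cofiber of $\Sigma^\infty_+(U-Z)\to\Sigma^\infty_+U$ in hypersheaves on $P$. The spectrum of maps $N\to\aK$ is $\aK(U\on Z)$.

\begin{prop}\label{prop:compact}
The stalks of $\aF/p$ vanish at points of characteristic $p$. The spectrum $\LK F(X,Y)$ is equivariantly the $p$-completion of $\Gamma(P,N\wedge\aF)$.
\end{prop}

\begin{proof}
The functor $\LK(-)/p$ preserves filtered colimits. By Theorem~\ref{thm:fiber}(ii), the stalks of $\aF/p$ are its values on strict henselizations, and these vanish in characteristic $p$.

For a closed immersion $\iota\colon W\to P$, the henselian invariance in the same theorem shows that
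\[
(P-W)_+\wedge\aF\longrightarrow\aF\longrightarrow\iota_*\aF_W
\]
is a cofiber sequence mod $p$ on every stalk, where $\aF_W$ is the corresponding hypersheaf on $W$. Apply this to $W=X$ and $W=Y$. We find that $\LK F(X,Y)$ is the completion of $\Gamma(P,N'\wedge\aF)$, where $N'$ is the cofiber of $\Sigma^\infty_+(P-X)\to\Sigma^\infty_+(P-Y)$.

The hypothesis gives $U\subset P-Y$ and $U-Z\subset P-X$, hence a map $N\to N'$. Over $P[1/p]$ this is an equivalence, since both sides have stalk $\bS$ on $Z$ and zero elsewhere. So $N\wedge\aF\to N'\wedge\aF$ is a mod $p$ equivalence. All of these maps are equivariant.
\end{proof}

Next we need a fundamental class. Since $f$ is proper and $\bZ$ is regular, $Rf_*$ preserves perfect complexes and induces $f_*\colon\aF(P)\to\aF(\bZ)$. Pushforward need not commute with Adams operations, so we project first and define
\[
u=u_\bQ\circ f_*\circ\epsilon_d\colon\aF(P)\longrightarrow D\bS.
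\]
Then $u\psi^\delta=\delta^du$ for $\delta\in\mu_{p-1}$. The next proposition shows that the projection loses nothing essential.

\begin{prop}\label{prop:orient}
For each closed point $x\in U$, there is a class $c\in\pi_{-1}\Gamma_x\aF$ whose image under $\Gamma_x\aF\to\aF(P)\xrightarrow{u}D\bS$ is a unit of $\Zp$.
\end{prop}

\begin{proof}
The residue field $k$ of $x$ is finite, say of characteristic $\ell\ne p$. The point $x$ is closed and regular in $P$, so there is a pushforward $\aK(k)=\aF(k)\to\Gamma_x\aF$. Its composite with $f_*$ factors as
\[
\aK(k)\longrightarrow\aK(\bF_\ell)\longrightarrow\aF(\bZ).
\]
For both finite fields, $\pi_{-1}\aK\cong\Zp$ and $\pi_{-2}\aK=0$.

The first map is the transfer, which is onto in positive odd degrees by Quillen's calculation \cite[IV.1.13]{Weibel}. By $v_1$-periodicity it is onto on $\pi_{-1}(-/p)$, and so it is an isomorphism on $\pi_{-1}$.

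For the second map, d\'evissage identifies the source with $\Gamma_\ell\aF$, so that $\pi_{-1}(\aK(\bF_\ell)/p^\infty)$ is the source of \eqref{eq:point}. By Proposition~\ref{prop:compact}, the descent spectral sequence for $\aF(\bZ)/p^\infty$ starts from $H^s_c(\bZ[1/p],\QZ(t))$. These groups vanish unless $1\le s\le3$, so there are no differentials. We get an injection
\begin{equation}\label{eq:top}
H^3_c(\bZ[1/p],\QZ(1))\longrightarrow\pi_{-1}(\aF(\bZ)/p^\infty),
\end{equation}
which is an isomorphism because both groups are $\QZ$. As \eqref{eq:point} is an isomorphism, the second map is an isomorphism on $\pi_{-1}(-/p^\infty)$.

Let $c$ be the image of a generator of $\pi_{-1}\aK(k)$. We have shown that $u_\bQ f_*(c)$ is a unit. By \eqref{eq:local}, $(\pi_{-1}\Gamma_x\aF)/p$ embeds in $H^{2d+1}_x(U,\bF_p(d))$, on which $\epsilon_d$ is the identity by Proposition~\ref{prop:weights}. So $\epsilon_dc\equiv c$ mod $p$, and $u(c)$ is a unit.
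\end{proof}

The functor $M\mapsto D\Gamma(P,M)$ takes colimits of hypersheaves to limits, so it is represented by a hypersheaf $\aI$. Let $\aD M$ be the hypersheaf of maps from $M$ to $\aI$, so that
\[
(\aD M)(V)=D\Gamma_c(V,M).
\]
The class $u$ is a map $\aF\to\aI$, that is, a global section of the $\aK$-module $\aD\aF$. It determines a $\aK$-linear map $\theta\colon\aK\to\aD\aF$.

\begin{thm}\label{thm:sheaf}
The map $\theta$ is an equivalence over $U$.
\end{thm}

\begin{proof}
Both sides have $p$-complete values, so it suffices to show that $\theta/p$ is an isomorphism on homotopy sheaves over $U$.

We first compute the homotopy sheaves of $(\aD\aF)/p\simeq\Sigma\aD(\aF/p)$. For $V$ \'etale over $U$, Theorem~\ref{thm:AV} gives natural isomorphisms
\[
\pi_nD\Gamma_c(V,\bF_p(t))=H^{n+2}_c(V,\bF_p(t))^*\cong H^{2d-1-n}(V,\bF_p(d-t)).
\]
Sheafifying, we see that $\Sigma\aD$ takes the Postnikov layer $\Sigma^{2t}\bF_p(t)$ of $\aF/p$ to $\Sigma^{2(d-t)}\bF_p(d-t)$.

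Let $b$ be the mod $p$ cohomological dimension of $P$. If $M$ has $p$-power torsion homotopy sheaves concentrated in degrees $\ge m$ (respectively $\le m$), then $\Gamma_c(V,M)$ has homotopy in degrees $\ge m-b$ (respectively $\le m$), for every $V$. Each homotopy sheaf of $\aD(\aF/p)$ therefore depends on only finitely many Postnikov layers of $\aF/p$. The duals of the layers lie in distinct even degrees. We conclude that over $U$ the homotopy sheaves of $(\aD\aF)/p$ are $\bF_p(t)$ in degree $2t$ and zero in odd degrees.

Fix a connected component of $U$. On it, $\pi_{2t}(\theta/p)$ is a map of local systems of rank one, so it is zero or an isomorphism. On completed stalks $\theta$ is linear over a ring spectrum with a unit in degree $2$, so the same alternative holds for all $t$.

Suppose that these maps are zero, and choose a closed point $x$ of the component. By \eqref{eq:local}, $\theta$ induces zero on $\pi_{-1}\Gamma_x(-/p)$. For the class $c\in\pi_{-1}\Gamma_x\aF=\pi_{-1}\Gamma_x\aK$ of Proposition~\ref{prop:orient}, it follows that $\theta(c)$ is divisible by $p$. Over $U$ we have $\aF=\aK$, so evaluation at $1$ gives a map $\aD\aF\to\aI$ there, and its composite with $\theta$ is $u$. Thus the composite
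\[
\Gamma_x\aK\xrightarrow{\ \theta\ }\Gamma_x\aD\aF\longrightarrow\Gamma_x\aI\longrightarrow\Gamma(P,\aI)\longrightarrow D\bS,
\]
whose last map is the counit, takes $c$ to the unit $u(c)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Evaluation of maps $N\to\aK$, followed by the module structure, gives a $G$-equivariant pairing
\[
\aK(U\on Z)\wedge\Gamma(P,N\wedge\aF)\longrightarrow\Gamma(P,\aK\wedge\aF)\longrightarrow\aF(P).
\]
Complete at $p$, apply Proposition~\ref{prop:compact}, and compose with $u$ to obtain
\begin{equation}\label{eq:pairing}
\aK(U\on Z)\wedge\LK F(X,Y)\longrightarrow D\bS.
\end{equation}
The adjoint $\aK(U\on Z)\to D\LK F(X,Y)$ is the map induced by $\theta$ on maps out of $N$. It is an equivalence by Theorem~\ref{thm:sheaf}. The mod $p$ homotopy groups of $\aK(U\on Z)$ are finite, by the descent spectral sequences for $U$ and $U-Z$. The same then holds for $\LK F(X,Y)$, so the other adjoint of \eqref{eq:pairing} is an equivalence too.

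Since $u\psi^\delta=\delta^du$, the restriction of \eqref{eq:pairing} to $\epsilon_k\aK(U\on Z)\wedge\LK\epsilon_iF(X,Y)$ is killed by $\delta^{k+i}-\delta^d$ for all $\delta\in\mu_{p-1}$. Unless $k+i\equiv d$, one of these numbers is a unit and the restriction is null. The equivalence is therefore the sum of its components with $k=d-i$, and each of these is an equivalence.
\end{proof}

\begin{rem}
Suppose that $U=P[1/p]$ and $d\le p-2$, as is the case for number rings at every odd prime. The group $\epsilon_d\pi_{-1}(\aF(P)/p^\infty)$ is filtered by subquotients of $H^{2t+1}_c(U,\QZ(t))$ with $0\le t\le d$ and $t\equiv d$ mod $p-1$. Only $t=d$ occurs, so $u\psi^a=a^du$ for all $a\in G$. In this case applying $\psi^a$ to both variables multiplies \eqref{eq:pairing} by $a^d$ for every $p$-adic unit $a$.
\end{rem}

It remains to compare $F$ with its localization. We use the reduction to fields employed in~\cite{CM}.

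\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F(X)\simeq F(X_0)$ equivariantly, we may assume $X=X_0$. Apply Theorem~\ref{thm:relative} with $U=P[1/p]$ and $Y=\emptyset$, and use $\aK(P\on X)\simeq\aK(U\on Z)$. This gives the map and shows that it is a $K(1)$-localization.

Let $C$ be the fiber of $F\to\aF$. We must show that $C(X)$ has no homotopy above degree $e-2$, and by completeness it suffices to show this for $C(X)/p$. Now $C/p$ is a Nisnevich sheaf that preserves filtered colimits of rings, and $X$ is noetherian of finite dimension. So it suffices to treat $C(A)/p$, where $A$ is the henselization of an \'etale $X$-scheme at a point, with residue field $k$.

Let $C'$ be the fiber of $F'\to\aF$. We have $K_{-1}(A)=0$ \cite[Thm.~3.7]{Drinfeld}, so the cofiber of $C'(A)/p\to C(A)/p$ lies in degrees $\le-1\le e-2$. By Theorem~\ref{thm:fiber}(ii), $C'(A)/p\simeq C(k)/p$.

If $k$ has characteristic $p$, then $\Omega^n_k=0$ for $n>e$. By Theorem~\ref{thm:fiber}(iii), $F(k)/p$ lies in degrees $\le e-2$. It is therefore $K(1)$-acyclic and equal to $C(k)/p$. Otherwise $F(k)=K(k)$ and $k$ has mod $p$ cohomological dimension at most $e+1$, and Theorem~\ref{thm:QL} applies.
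\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

The idea is that the $K$-homology of $\Pic$ is a ring of continuous functions on $\Zp$, as is classical for $\mathbb CP^\infty$ in topology (compare~\cite{AHS}). It is therefore built from idempotents, and $E_\infty$ maps out of it form a set.

The objects of $\aC$ are closed under limits and under internal mapping objects from arbitrary modules. So $\aC$ is a symmetric monoidal localization of the $\bS[\Pic]$-modules. By Theorem~\ref{thm:AI}(i) its unit is $\one=K$. Zariski descent and the projective bundle formula are finite limit conditions, so colimits in $\aC$ are computed objectwise in $p$-complete spectra. Let $h$ be the symmetric monoidal left adjoint of the forgetful functor from $\aC$ to sheaves of spectra, and put
\[
B=h(\bS[\Pic]).
\]
This is a commutative algebra in $\aC$. For any commutative algebra $E$ in $\aC$, algebra maps $B\to E$ in $\aC$ are the same as maps $\bS[\Pic]\to E$ of sheaves of $E_\infty$ rings.

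\begin{prop}\label{prop:B}
There is an equivalence $\colim_n\one^{\bZ/p^n}\simeq B$ of commutative algebras in $\aC$. It identifies $\pi_0B(\bZ)$ with the ring $C^0(\Zp,\Zp)$ of continuous functions. The adjunction unit $\bS[\Pic]\to B$ sends $[\aL]$ to $\sum_kb_ky^k$, where $b_k(a)=\binom ak$.
\end{prop}

\begin{proof}
For $M\in\aC$, apply Theorem~\ref{thm:AI}(ii) to the square-zero extension $\one\oplus M$. This gives $M(\Pic)\simeq\lim_nM(\bP^n)$, so $B\simeq\colim_nh(\Sigma^\infty_+\bP^n)$. By the projective bundle formula, the classes $1,y,\dots,y^n$ give an equivalence $h(\Sigma^\infty_+\bP^n)\to\one^{\oplus(n+1)}$. Since $y^{n+1}=0$ on $\bP^n$, the transition maps become the standard inclusions. Hence $B$ is a sum of copies of $\one$, with basis $b_0,b_1,\dots$ dual to the powers of $y$. The identity map of $B$ corresponds to $\sum b_ky^k\in\pi_0B(\Pic)$. Moreover $\pi_0B(\bZ)$ is the $p$-completion of the free abelian group on the $b_k$.

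For $m\in\bZ$, the $m$th power map of $\Pic$ is an $E_\infty$ map. Composing it with $\bS[\Pic]\to K$ gives an algebra map $B\to\one$. This map corresponds to $(1+y)^m\in\pi_0K(\Pic)$, so it sends $b_k$ to $\binom mk$. Together these maps give a ring homomorphism from $\pi_0B(\bZ)$ to the ring of functions $\bZ\to\Zp$. By Mahler's theorem it is an isomorphism onto the subring $C^0(\Zp,\Zp)$.

For a finite set $S$, the $E_\infty$ ring $\bS^S$ is \'etale over $\bS$. The space of algebra maps $\one^S\to E$ is therefore the discrete set of $S$-indexed decompositions of $1\in\pi_0E(\bZ)$ into orthogonal idempotents. The characteristic functions of the cosets of $p^n\Zp$ thus define an algebra map
\[
\colim_n\one^{\bZ/p^n}\longrightarrow B.
\]
On $\pi_0$ of global sections it is an isomorphism, as $C^0(\Zp,\Zp)$ is the $p$-completion of the ring of locally constant functions. The source is a sum of copies of $\one$, because each transition map is a split inclusion with free complement. A map between sums of copies of $\one$ that is an isomorphism on $[\one,-]$ is an equivalence, by the Yoneda lemma.
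\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The ring $\pi_0E(\bZ)=\Zp$ has no nontrivial idempotents. By Proposition~\ref{prop:B}, the space of $E_\infty$ maps $\bS[\Pic]\to E$ is the discrete set $\lim_n\bZ/p^n=\Zp$. Let $\phi_a$ be the map corresponding to $a$. The associated ring homomorphism $C^0(\Zp,\Zp)\to\Zp$ is evaluation at $a$ on idempotents, and hence everywhere by $p$-adic continuity. Therefore
\[
\phi_a[\aL]=\sum_k\binom aky^k=(1+y)^a.
\]
It follows that the space of maps $K\to E$ of degree $a$ is the space of $\bS[\Pic]$-algebra maps $K\to E_a$, where $E_a$ is $E$ with the algebra structure $\phi_a$.

We have $\pi_*E(\bP^n_X)=\pi_*E(X)[y]/y^{n+1}$ and $\phi_a(y)\equiv ay$ mod $y^2$. If $a$ is a unit, the powers $1,\phi_a(y),\dots,\phi_a(y)^n$ are again a basis. So $E_a$ is a commutative algebra in $\aC$. Since $K$ is the initial such algebra, the space is contractible.
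\end{proof}

\section{Continuity of the Adams operations}\label{sec:cont}

In this section we prove Theorem~\ref{thm:adams}(ii). Call a $G$-module \emph{smooth} if every element has open stabilizer. Every finite $G$-module is smooth, since subgroups of finite index in $\Zp^\times$ are open.

\begin{prop}\label{prop:serre}
Among $G$-modules killed by a power of $p$, the smooth ones are closed under subquotients and extensions.
\end{prop}

\begin{proof}
Only extensions require an argument. Suppose that $p^mM=0$, that $M'\subset M$ and $M/M'$ are smooth, and that $v\in M$. Choose an open subgroup $G_1\cong\Zp$ fixing the image of $v$ in $M/M'$, with topological generator $\gamma$. Choose an open subgroup $G_2\subset G_1$ fixing $(\gamma-1)v\in M'$.

For $g\in G_2$ we have $(\gamma-1)(g-1)v=0$. The element $(g-1)v\in M'$ has closed stabilizer, so it is fixed by all of $G_1$. Hence $g\mapsto(g-1)v$ is a homomorphism on $G_2$. It vanishes on the open subgroup of $p^m$th powers.
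\end{proof}

Call a spectrum $M$ with $G$-action \emph{continuous} if $\pi_*(M/p)$ is smooth. By the proposition, $\pi_*(M/p^m)$ is then smooth for all $m$, and continuous spectra are closed under colimits, finite limits, and $p$-completion. In view of \eqref{eq:dgm}, the following two propositions complete the proof of Theorem~\ref{thm:adams}. (Its last assertion follows because $(\pi_nK(R))/p^m$ embeds in $\pi_n(K(R)/p^m)$.)

\begin{prop}
For a discrete ring $A$, the spectrum $K(A)$ is continuous.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:kan} we may assume that $A$ is a smooth $\bZ$-algebra. Let $B^\times=\colim_n\one^{(\bZ/p^n)^\times}$, a direct factor of $B$ in which $b_1$ is a unit. The composite of the adjunction unit with the projection is a map $\bS[\Pic]\to B^\times$ that sends $y$ to $b_1y$ mod $y^2$. As in the last proof, it extends to an $E_\infty$ map $\Psi\colon K\to B^\times$.

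The composite of $\Psi$ with evaluation at $a\in G$ has degree $a$, so it is $\psi^a$. The group $\pi_n(B^\times(A)/p)$ consists of the locally constant functions $G\to\pi_n(K(A)/p)$. Thus for each $v\in\pi_n(K(A)/p)$, the function $a\mapsto\psi^av$ is the locally constant function $\Psi(v)$.
\end{proof}

The second proof adapts a device from \cite[\S2]{CMM}.

\begin{prop}
For a connective $E_\infty$ ring $R$, the spectrum $TC(R)$ is continuous.
\end{prop}

\begin{proof}
We first show that $T(R)$ is continuous. Every $R$ is a sifted colimit of free $E_\infty$ rings on finitely many generators of degree zero. For such a ring, $R\otimes\bT$ is equivariantly the sum of the extended powers of a finite sum of copies of $\Sigma^\infty_+\bT$. Each extended power has finite mod $p$ homotopy groups, so it is continuous.

For a bounded below spectrum $W$ with trivial actions and trivial cyclotomic structure, the equalizer of Section~\ref{sec:adams} defines an action of $G$ on $TC(T(R)\wedge W)$. This functor of $W$ is exact and lowers connectivity by at most one \cite[\S2]{CMM}. Its value on $\bS/p$ is $TC(R)/p$. The homotopy groups of $\bS/p$ are finite $p$-groups, so the Postnikov tower and Proposition~\ref{prop:serre} reduce us to showing that $\pi_*TC(M)$ is smooth for $M=T(R)\wedge H\bF_p$. Note that $\pi_*M$ is smooth. Consider
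\[
\varphi,\ \can\colon\pi_nM^{h\bT}\longrightarrow\pi_n(M^{tC_p})^{h\bT}.
\]

The fiber of $\can$ is $(M_{hC_p})^{h\bT}$, whose underlying spectrum is $\Sigma M_{hS^1}$ \cite[I.4.3, II.4.2]{NS}. We claim that its homotopy groups are smooth. The Postnikov tower of $M$ reduces the claim to the Eilenberg--Mac Lane spectrum of a smooth $\bF_p[G]$-module. Such a module is a filtered union of finite ones, and for a finite module the homotopy groups in question are finite. So $\can$ has smooth kernel and cokernel.

Let $t\in\pi_{-2}H\bF_p^{h\bT}$ be the Euler class. The Frobenius of the trivial cyclotomic spectrum $H\bF_p$ factors on homotopy fixed points through pullback along multiplication by $p$ on $B\bT$, which takes $t$ to $pt=0$. As $\varphi$ is a ring map, it kills all multiples of $t$. By the Gysin sequence these form the kernel of $\pi_nM^{h\bT}\to\pi_nM$. The image of $\varphi$ is therefore a subquotient of $\pi_nM$, and so it is smooth.

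Modulo the Serre class of Proposition~\ref{prop:serre}, then, $\can$ is an isomorphism and $\varphi$ is zero. Hence $\varphi-\can$ has smooth kernel and cokernel, and $\pi_*TC(M)$ is smooth.
\end{proof}

\section{The eigenspectra for number rings and the sphere spectrum}\label{sec:number}

Let $p$ be odd again. We prove Corollary~\ref{cor:number} and then compare it with~\cite{BM3}. Let $E$ be the fraction field of $\aO$. For a prime $v$, write $\aO_v$, $E_v$, and $k_v$ for the completions and the residue field. By~\cite{HM} we have equivalences
\[
TC(\aO)\simeq\prod_{v\mid p}TC(\aO_v),\qquad\LK TC(\aO_v)\simeq\aK(\aO_v)\simeq\aK(E_v),
\]
and they are equivariant by naturality.

\begin{proof}[Proof of Corollary~\ref{cor:number}]
Take $P=\Spec\aO$ in Theorem~\ref{thm:main}, so that $d=e=1$ and $d-i\equiv p-i$. In the notation of its proof, $C/p$ lies in degrees $\le-1$. So $\pi_{-1}(C(\aO)/p)$ is the group of global sections of the Nisnevich sheaf $\pi_{-1}(C/p)$.

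At closed points the stalks of this sheaf vanish, by Theorems~\ref{thm:fiber} and~\ref{thm:QL}, since the local rings are regular with finite residue fields. At the generic point the stalk is the cokernel of $\pi_0(K(E)/p)\to\pi_0(\aK(E)/p)$, which is $H^2(E,\mu_p)$. A global section is therefore determined by a $p$-torsion Brauer class that vanishes at all finite places. By the Albert--Brauer--Hasse--Noether theorem this class is zero. Hence $C(\aO)$ lies in degrees $\le-2$, and $F(\aO)\to\aF(\aO)$ is an isomorphism on $\pi_n$ for $n\ge0$.

In degrees $\le0$ the homotopy groups of $TC(\aO_v)$ agree with those of $TC(k_v)$~\cite{HM}. These are the kernel and cokernel of $\varphi-1$ on $W(k_v)=\pi_0T(k_v)^{h\bT}$, so they are $\Zp$ in degrees $0$ and $-1$. The group $G$ acts on $W(k_v)$ by ring automorphisms that induce the identity of $k_v$, so it acts trivially. Since $K(\aO)$ is connective, the negative homotopy groups of $F(\aO)$ are
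\[
\pi_{-1}F(\aO)=\Zp^s/\Zp,\qquad\pi_{-2}F(\aO)\cong\Zp^s,
\]
and both belong to $\epsilon_0F(\aO)$.

It remains to consider $\pi_{-1}$ when $i\equiv0$. Proposition~\ref{prop:weights} and the descent spectral sequences give an exact sequence
\[
\Zp\longrightarrow\Zp^s\longrightarrow\epsilon_0\pi_{-1}\aF(\aO)\longrightarrow H^1(\aO[1/p],\Zp)\longrightarrow\prod_{v\mid p}H^1(E_v,\Zp).
\]
The last map is injective because the class group is finite. So $\pi_{-1}F(\aO)\to\epsilon_0\pi_{-1}\aF(\aO)$ is an isomorphism.
\end{proof}

For $\aO=\bZ$, the splitting of~\cite{BM1}, in the notation of \cite[\S2]{BM3}, writes $\tau$ as the sum of the maps
\[
j\vee y_0\to j\vee z_0,\qquad y_1\to\Sigma j'\vee z_1,\qquad y_i\to z_i\quad(2\le i\le p-2).
\]
Call these $\tau_0,\tau_1,\dots,\tau_{p-2}$.

\begin{prop}
The map $\tau_i$ is isomorphic to $\epsilon_i\tau\colon\epsilon_iK(\bZ)\to\epsilon_iTC(\bZ)$, and for $X=P=\Spec\bZ$ the pairing \eqref{eq:pairing} is that of \cite{BM2,BM3}.
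\end{prop}

\begin{proof}
Each summand above is a cover of its $K(1)$-localization. So $\pi_*K(\bZ)$ and $\pi_*TC(\bZ)$ embed in $\pi_*\aK(\bZ[1/p])$ and $\pi_*\aK(\bQ_p)$. For both of these rings, $\pi_{2t-1}\aK=H^1(\Zp(t))$, and $\pi_{2t-2}\aK=H^2(\Zp(t))$ when $t\ne1$. By Proposition~\ref{prop:weights}, $\psi^a$ acts on these groups by $a^t$. The groups $\pi_0K(\bZ)$ and $\pi_0TC(\bZ)$ are generated by the unit and have trivial action.

Now $y_i$ and $z_i$ have homotopy only in nonzero degrees congruent to $2i-1$ or $2i-2$ mod $2(p-1)$. The spectra $j$ and $j'$ have homotopy only in degree $0$ and in positive degrees congruent to $-1$. So the homotopy groups of the source and target of $\tau_i$ are exactly the images of $\epsilon_i$. Inclusion followed by projection is then an isomorphism from $\tau_i$ to $\epsilon_i\tau$.

Finally, \eqref{eq:top} shows that $\epsilon_1$ is the identity on $\pi_{-1}(\aF(\bZ)/p^\infty)$. Hence $u=u_\bQ$, and the pairings agree.
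\end{proof}

\begin{rem}
Theorem~1.1 of~\cite{BM3} is stated with the $(-3)$-connected cover for every $i$. For $i\not\equiv0,1$ this is the same as the connective cover. For $i\equiv0$ that theorem also identifies the map on $\pi_{-2}$, a fact about $\bZ$ that we have not reproved. For $i\equiv1$ the connective cover is the correct one: the dual $D\LK\bS$ has $\pi_{-1}\cong\Zp$, whereas $\pi_{-1}F(\bS)=0$. This agrees with the body of~\cite{BM3}, where the summand in question is the connective spectrum $j'$.
\end{rem}

\end{document}
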